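\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Random Access in DNA Data Storage: Approaching $\pi/4$ with Multi-Symbol Strands, and a Converse for All Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random access expectation of a DNA storage code is the expected number of random reads needed to decode a requested symbol, relative to uncoded storage. For symmetric linear codes with one symbol per strand and bounded column weights, $\pi/4\approx0.7854$ is an asymptotic lower bound, and the best known codes reach $\approx0.7869$. Here each strand carries $L$ symbols. It is shown that explicit codes then approach $\pi/4$ for large $L$, and that $\pi/4$ is the exact asymptotic limit for symmetric linear codes, with any column weights and any decoder. More generally, the decoding curves that such codes can attain are characterized. This yields their exact optimum for sets of symbols, and the optimal recovery probability among all codes. Finally, every code is shown to have a random access expectation above $0.6824$. This bound assumes neither linearity nor symmetry and holds for every $L$ and every blocklength.
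\end{abstract}

\section{Introduction}

A DNA archive is an unordered pool of strands, and a sequencer returns them at random. A user who wants one piece of the data therefore pays for many reads of other pieces. Bar-Lev \emph{et al.}~\cite{cover} asked how far coding can reduce this cost. The \emph{random access expectation} $T$ is the expected number of reads for the worst requested symbol, scaled so that uncoded storage has $T=1$.

For linear codes with one symbol per strand, the value $\pi^2/12\approx0.8225$ was reached in~\cite{first}. Hofmeister, Bitar, and Yaakobi~\cite{hby} identified binary fully symmetric codes with LT codes and obtained $\approx0.7869$. They also proved a lower bound of $\pi/4$ for these codes under peeling. Bar-Lev, Elishco, and Gabrys~\cite{beg} extended it to optimal decoding of symmetric ensembles with bounded column weights. For general codes, \cite{cover} gives $T\ge(k+1)/(2k)$, where $k$ is the number of information symbols. Refinements for a given code length appear in~\cite{cover,wang}.

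Two questions remain. The first is whether $\pi/4$ can be reached at all. Equality in the bound of~\cite{hby} would need a degree polynomial with $p'(t)\propto\sqrt{-\log(1-t)}$, and no such polynomial exists. The second is how much could be gained by giving up symmetry or linearity.

We study both questions for strands that hold $L$ symbols each. A strand stores hundreds of bits, so $L>1$ describes a request for a record shorter than a strand. The case $L=1$ is the model of~\cite{cover,hby}. Our results are as follows.
\begin{enumerate}
\item For every $R\in(0,1)$ there are explicit codes of rate at least $R$ with $T\le\frac{\pi}{4(1-R)}+\varepsilon$ (Theorem~\ref{thm:explicit}).
\item Two conditions characterize the decoding curves that symmetric linear codes can attain (Theorem~\ref{thm:region}). Their optimal expectation is exactly $\pi/4$. We also obtain their exact optimum for sets of $s$ symbols, for every $s$, and show that they attain the best recovery probability of any code.
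\item Every code satisfies $T>0.6824$ (Theorem~\ref{thm:all}). This includes nonlinear codes in the original model $L=1$.
\end{enumerate}
The constructions need large $L$, and we do not determine the optimum for $L=1$. For unrestricted codes, a gap between $0.6824$ and $\pi/4$ remains.

The constructions rest on one idea. A strand describes several lists of information symbols, and each list is meant to be opened at a planned time. Many of its symbols are known by then, so the strand needs to store only as many checks as there will be unknowns. This is a linear form of the layered binning that Pradhan, Puri, and Ramchandran~\cite{ppr} introduced for multiple descriptions. Related schemes are priority encoding~\cite{pet}, erasure multiple descriptions~\cite{aw}, and batched sparse codes~\cite{bats}. Sanghavi~\cite{sanghavi} optimized the decoded fraction of an LT code at a single time, whereas Theorem~\ref{thm:region} treats all times jointly.

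\emph{Organization:} Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:explicit} gives the explicit codes. Symmetric codes are treated in Section~\ref{sec:sym} and arbitrary codes in Section~\ref{sec:all}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random Access Expectation}

Let $\Sigma$ be an alphabet of size $q\ge2$. A \emph{code} consists of $n$ maps $\Sigma^k\to\Sigma^L$, called strands. Its rate is $k/(nL)$. A read returns the index and the value of a uniformly random strand, independently of earlier reads.

For a multiset $S$ of strands, let $D(S)\subseteq[k]$ be the set of $i$ for which $x_i$ is a function of the values of the strands in $S$. Let $N_i$ be the number of reads until $i\in D(S)$. We define
\[
T=\frac Lk\max_{i}\E[N_i].
\]
The quantity $T^{(s)}$ is defined in the same way for the worst set of $s$ requested symbols.

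It is convenient to let reads arrive as a Poisson process of rate $k/L$. Let $S_r$ be the multiset read by time $r$, and let $z_k(r)=|D(S_r)|/k$. The waiting times have mean $L/k$ and are independent of the strands drawn, so
\begin{equation}\label{eq:tail}
\frac Lk\,\E[N_i]=\int_0^\infty\Pr[i\notin D(S_r)]\dd r .
\end{equation}

\subsection{Symmetric Codes}

In a linear code over $\F_q$, strand $j$ is described by a subspace $V_j\subseteq\F_q^k$ of dimension at most $L$. Then $i\in D(S)$ if and only if $e_i\in\sum_{j\in S}V_j$. We call a linear code \emph{symmetric} if the multiset $\{V_j\}$ is invariant under all permutations of the $k$ coordinates. For $q=2$ and $L=1$ these are the fully symmetric codes of~\cite{hby}. For a symmetric code and a fixed set $\mathcal S$ of size $s$,
\begin{equation}\label{eq:sets}
\Pr[\mathcal S\subseteq D(S_r)]=\E\binom{|D(S_r)|}{s}\Big/\binom ks=\E[z_k(r)^s]+O(s^2/k).
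\end{equation}

For $t\in[0,1]$ put
\[
\lambda(t)=-\log(1-t),\qquad \phi(t)=\int_0^t\lambda(v)\dd v=t+(1-t)\log(1-t),
\]
with $\lambda(1)=\infty$ and $\phi(1)=1$. Differentiation shows that, for $\theta\ge0$ and $t\in[0,1]$,
\begin{equation}\label{eq:dual}
\min_{t'\in[0,1]}\{(1-t')\theta+\phi(t')\}=1-e^{-\theta},\qquad
\sup_{\theta'\ge0}\{1-e^{-\theta'}-(1-t)\theta'\}=\phi(t).
\end{equation}

\subsection{Results from the Literature}

Suppose each element $j$ of a finite set occurs in $S_r$ an independent $\mathrm{Poisson}(r\mu_j)$ number of times. For bounded $f$, the following are standard~\cite{lp}:
\begin{align}
\frac{\mathrm d}{\mathrm dr}\E f(S_r)&=\sum_j\mu_j\,\E[f(S_r+j)-f(S_r)],\label{eq:russo}\\
\E\sum_{j\in S_r}f(j,S_r-j)&=r\sum_j\mu_j\,\E f(j,S_r),\label{eq:mecke}\\
\operatorname{Var}f(S_r)&\le r\sum_j\mu_j\,\E\big[(f(S_r+j)-f(S_r))^2\big].\label{eq:poincare}
\end{align}
Here $S\pm j$ adds or removes one copy of $j$, and sums over $S$ count multiplicities.

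We also use a consequence of the chain rule for functions of bounded variation.

\begin{lemma}[{\cite[Theorem~3.99]{afp}}]\label{lem:bv}
Let $\omega$ be a real function of locally bounded variation on an open subset of $\mathbb R^2$. Let $f:\mathbb R\to\mathbb R$ be non-decreasing and $1$-Lipschitz. Then the distributional gradients, which are vector measures, satisfy $\nabla(f\circ\omega)=\alpha\,\nabla\omega$ for a Borel function $\alpha$ with values in $[0,1]$.
\end{lemma}

\section{An Explicit Construction}\label{sec:explicit}

Fix $J\le n$, integers $n=m_1\ge m_2\ge\dots\ge m_J\ge1$, and distinct nonzero elements $\gamma_1,\dots,\gamma_n\in\F_q$. The information symbols $x_{i_1\dots i_J}$ are indexed by the tuples in $[n]^J$ with distinct entries. For all other tuples set $x_{i_1\dots i_J}=0$.

There are $n$ strands, each with $J$ layers. Layer $j$ of strand $v$ consists of the sums
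\[
\sum_{i_1,\dots,i_{j-1}}\gamma_{i_1}^{d_1}\cdots\gamma_{i_{j-1}}^{d_{j-1}}\;x_{i_1\dots i_{j-1}\,v\,i_{j+1}\dots i_J}
\]
for all $0\le d_1,\dots,d_{j-1}<m_j$ and all $i_{j+1},\dots,i_J\in[n]$. In particular, layer $1$ is uncoded. We have
\[
k=n(n-1)\cdots(n-J+1),\qquad L=\sum_{j=1}^Jm_j^{\,j-1}n^{J-j}.
\]

\begin{lemma}\label{lem:layers}
Let $B$ be the set of unread strands. If $|B|\le m_j$, then every symbol with $(i_1,\dots,i_j)\notin B^j$ is decodable.
\end{lemma}
\begin{proof}
This is clear for $j=1$. For $j>1$, induction leaves only the symbols with $(i_1,\dots,i_{j-1})\in B^{j-1}$ and $i_j=v\notin B$. Fix $v$ and $i_{j+1},\dots,i_J$, and subtract the known symbols from layer $j$ of strand $v$. The matrix of the remaining system is a Kronecker power of an $m_j\times|B|$ Vandermonde matrix, so it has full column rank.
\end{proof}

\begin{theorem}\label{thm:explicit}
For every $R\in(0,1)$ and $\varepsilon>0$, the parameters can be chosen so that the rate is at least $R$ and
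\[
T\le\frac{\pi}{4(1-R)}+\varepsilon .
\]
\end{theorem}
\begin{proof}
Define $\delta$ by $1+\sqrt\pi/(2\delta)=1/R$, and take $m_j=\lfloor ne^{-(j-1)\delta^2}\rfloor$. For fixed $J$ and $n\to\infty$,
\[
\frac{nL}{k}\to\sum_{j=0}^{J-1}e^{-j^2\delta^2}<1+\frac{\sqrt\pi}{2\delta}=\frac1R .
\]
For $w\in(0,1]$ let $j(w)=\min\{J,\,1+\lfloor\delta^{-2}\log(1/w)\rfloor\}$. Then $b\le m_{j(b/n)}$ for every $b\in[n]$.

The phase with exactly $b$ unread strands lasts $n/b$ reads on average. Its length is independent of the unread set, which is uniform. By Lemma~\ref{lem:layers}, a given symbol is undecodable in this phase with probability at most $(b/n)^{j(b/n)}$. Hence
\[
\frac{\E[N_i]}n\le\frac1n\sum_{b=1}^n\Big(\frac bn\Big)^{j(b/n)-1}
\to\int_0^\infty e^{-v\,j(e^{-v})}\dd v
\le\int_0^\infty\big(e^{-v^2/\delta^2}+e^{-Jv}\big)\dd v=\frac{\pi R}{4(1-R)}+\frac1J .
\]
Multiply the two estimates. The claim follows by taking $J>2/(R\varepsilon)$ and then $n$ large.
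\end{proof}

Storing many independently encoded blocks in one pool changes neither $L$, nor the rate, nor $T$. So the theorem also holds for arbitrarily large $k$ at a fixed strand length.

\section{Decoding Curves of Symmetric Codes}\label{sec:sym}

\subsection{Characterization}

We call a function $z:(0,\infty)\to[0,1]$ a \emph{profile}. It represents a decoded fraction, so $1-z$ is a decoding curve in the sense of~\cite{hby}.

\begin{definition}
A profile $z$ is \emph{admissible} if $a(r)=\lambda(z(r))/r\in[0,\infty]$ is non-decreasing and
\begin{equation}\label{eq:budget}
\int_0^\infty\frac{\phi(z(r))}{r^2}\dd r\le1 .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:region}
Fix a finite field $\F_q$.
\begin{enumerate}
\item[(i)] Fix $L$. Every sequence of symmetric codes with $k\to\infty$ has a subsequence along which, for some admissible $z$,
\[
\Pr[z_k(r)\le z(r)+\varepsilon]\to1\quad\text{for all }r,\varepsilon>0 .
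\]
\item[(ii)] Let $z$ be admissible and $0<\varepsilon<1$. For every sufficiently large $L$ there are symmetric codes such that, as $k\to\infty$,
\[
\Pr[z_k((1+\varepsilon)r)\ge z(r)-\varepsilon]\to1\quad\text{for all }r\in[\varepsilon,1/\varepsilon].
\]
\end{enumerate}
\end{theorem}

Part (i) is proved in Appendix~\ref{app:converse}. For part (ii) we first rewrite \eqref{eq:budget}. Let $\sigma(\alpha)=\inf\{r:a(r)\ge\alpha\}$, with $\inf\emptyset=\infty$, and let $w(\alpha)=e^{-\alpha\sigma(\alpha)}$. Since $\phi(1-e^{-ra})=r^2\int_0^a\alpha e^{-r\alpha}\dd\alpha$, Tonelli's theorem gives
\begin{equation}\label{eq:cost}
\int_0^\infty\frac{\phi(z(r))}{r^2}\dd r=\int_0^\infty w(\alpha)\dd\alpha .
\end{equation}
The right side measures strand length. A list of $L\dd\alpha$ symbols is opened at time $\sigma(\alpha)$, when a fraction $w(\alpha)$ of them is unknown.

\begin{proof}[Proof of Theorem~\ref{thm:region}(ii)]
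Fix $0<\delta\le1/2$ and put
\[
J=\lceil\delta^{-2}\rceil,\qquad m=\Big\lfloor\frac{\delta L}{1+3\delta}\Big\rfloor,\qquad
\ell_j=\big\lceil m\big(w((j-1)\delta)+\delta^3\big)\big\rceil .
\]
A random strand has $J$ independent layers. Layer $j$ applies a uniform $\ell_j\times m$ matrix to a uniform $m$-subset of the information symbols. Listing all outcomes gives a symmetric code.

The function $w$ is non-increasing, $w(0)=1$, and its integral is at most $1$. So $\delta\sum_{j\ge0}w(j\delta)\le1+\delta$. As $J\delta^4\le\delta$, we get $\sum_j\ell_j\le m(1+2\delta)/\delta+J$. This is at most $L$ when $L$ is large.

Fix $r$ and consider the reads up to time $r'=(1+3\delta)r$. The decoder works in $J$ rounds. In round $j$ it solves each received layer $j$ whose matrix has full column rank on the symbols left unknown by round $j-1$. We claim that, as $k\to\infty$, the unknown fraction after round $j$ converges in probability to $u_j$, where
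\begin{equation}\label{eq:rec}
u_0=1,\qquad u_j=u_{j-1}\exp\Big(-\frac{r'm}{L}\,p_j(u_{j-1})\Big).
\end{equation}
Here $p_j(u)$ is the probability that a uniform matrix with $\ell_j$ rows and $1+\mathrm{Bin}(m-1,u)$ columns has full column rank.

To see this, condition on the number of reads, which is $(1+o(1))r'k/L$ with high probability, and on their first $j-1$ layers. Their $j$th layers are still independent. Each decodes a given unknown symbol with probability $(m/k)(p_j(u_{j-1})+o(1))$. This gives \eqref{eq:rec} for the conditional mean. Changing one layer changes the number of decoded symbols by at most $m$, so the conditional variance of that number is $O(k)$. The claim follows by induction.

Now let $L\to\infty$, so that $r'm/L\to r\delta$. We show by induction that $u_j\to e^{-rj\delta}$ whenever $j\le J$ and $j\delta\le a(r)$. For such $j$ we have $r\ge\sigma((j-1)\delta)$, so the limit of $u_{j-1}$ is at most $w((j-1)\delta)$. With probability tending to $1$, the matrix defining $p_j(u_{j-1})$ then has at least $m\delta^3/2$ more rows than columns. A uniform $\ell\times t$ matrix lacks full column rank with probability at most $q^{t-\ell}$. Thus $p_j(u_{j-1})\to1$, which completes the induction. Therefore
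\[
\limsup_{L\to\infty}u_J\le\exp\big(-r\min\{a(r)-\delta,\,1/\delta\}\big).
\]
As $\delta\to0$, the right side tends to $e^{-ra(r)}=1-z(r)$.

Apply this to the finitely many points $r=\varepsilon(1+\varepsilon/3)^i\le2/\varepsilon$, $i\ge0$, choosing first $\delta$ small and then $L$ large. Since $z$ and $z_k$ are non-decreasing, the statement follows for all $r\in[\varepsilon,1/\varepsilon]$.
\end{proof}

\subsection{Minimizing the Random Access Expectation}

For $s\ge1$ define
\[
M_s=\int_0^\infty\min_{t\in[0,1]}\Big\{1-t^s+\frac{\phi(t)}{r^2}\Big\}\dd r,\qquad T_s=\frac{M_s^2}{4}.
\]

\begin{corollary}\label{cor:exact}
Fix $q$ and $s$. For every fixed $L$, symmetric codes satisfy $\liminf_{k\to\infty}T^{(s)}\ge T_s$. For every $\varepsilon>0$ and every sufficiently large $L$, some symmetric codes satisfy $\limsup_{k\to\infty}T^{(s)}\le T_s+\varepsilon$. Moreover, $T_1=\pi/4$.
\end{corollary}
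\begin{proof}
Rescaling $r$ shows that, for every $b>0$,
\begin{equation}\label{eq:scale}
\int_0^\infty\min_t\Big\{1-t^s+\frac{b\,\phi(t)}{r^2}\Big\}\dd r=\sqrt b\,M_s .
\end{equation}
Take $b=T_s$. By \eqref{eq:budget}, every admissible $z$ satisfies $\int(1-z^s)\dd r\ge\sqrt bM_s-b=T_s$. Apply Theorem~\ref{thm:region}(i) to a subsequence attaining the limit inferior. The lower bound then follows from \eqref{eq:sets}, the analogue of \eqref{eq:tail} for sets, and Fatou's lemma.

For the upper bound, let $z(r)$ be the largest minimizer in \eqref{eq:scale} at $b=T_s$. It is non-decreasing in $r$, and $z(r)<1$ because $\phi'(1)=\infty$. Where $z(r)>0$, stationarity gives $a(r)=s\,r\,z(r)^{s-1}/b$. So $a$ is non-decreasing.

The affine function $b'\mapsto\int(1-z^s)\dd r+b'\int\phi(z)r^{-2}\dd r$ lies above $\sqrt{b'}M_s$ and touches it at $b'=b$. Comparing slopes gives $\int\phi(z)r^{-2}\dd r=M_s/(2\sqrt b)=1$. Hence $z$ is admissible and $\int(1-z^s)\dd r=T_s$.

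Take the codes of Theorem~\ref{thm:region}(ii) for this $z$, with accuracy $\varepsilon'$. Mix in a small rational fraction $\gamma$ of strands that hold a uniform $L$-subset of the symbols uncoded. The failure probability at time $r$ is then at most $se^{-\gamma r}$, so dominated convergence applies. Letting $k\to\infty$ and then $\varepsilon'\to0$ gives the bound $T_s/(1-\gamma)$.

Finally, \eqref{eq:dual} gives $M_1=\int_0^\infty(1-e^{-r^2})r^{-2}\dd r=\sqrt\pi$.
\end{proof}

For $s=1$ the optimal profile is $z(r)=1-e^{-4r^2/\pi}$, so the access time has a Rayleigh distribution. For $s=2$ the formula evaluates to $2\big(\int_0^1\sqrt{t\lambda(t)}\dd t\big)^2\approx0.9603$, the Cauchy--Schwarz bound of~\cite{hby}.

\subsection{Probabilistic Recovery}

Suppose that every symbol should be decodable with probability at least $t\in(0,1)$ at time $r$. Every code satisfies $|D(S)|\le L|S|$, so $r\ge t$ is necessary. LT codes under peeling need $r\ge\lambda(t)$ when $t\le1/2$~\cite{sanghavi,hby}.

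\begin{corollary}
For every $r>t$, symmetric codes with sufficiently large $L$ and $k$ decode each symbol by time $r$ with probability at least $t$.
\end{corollary}
\begin{proof}
Choose $t'$ with $t<t'<\min\{r,1\}$. Consider the profile with $a=0$ before time $t'$ and $a=\lambda(t')/t'$ from time $t'$ on. It has $z(t')=t'$. The right side of \eqref{eq:cost} equals $\int_0^{\lambda(t')/t'}e^{-\alpha t'}\dd\alpha=1$, so the profile is admissible. Apply Theorem~\ref{thm:region}(ii) and \eqref{eq:sets}.
\end{proof}

For example, the optimal median access time is $1/2$, compared with $\log2\approx0.693$ for LT codes under peeling.

\section{A Lower Bound for Arbitrary Codes}\label{sec:all}

\begin{theorem}\label{thm:all}
Every code, for all $q$, $k$, $n$, and $L$, satisfies
\[
T\ \ge\ \frac{L}{k^2}\sum_{i=1}^k\E[N_i]\ \ge\ \frac{\pi^2}{16}\cdot\frac{11+4\sqrt6}{9+4\sqrt6}\ >\ 0.6824 .
\]
\end{theorem}

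The proof balances two effects. If many symbols are decoded from nearly independent reads, then many reads are indispensable. In that case a new read is likely to decode further symbols. But then two new reads often decode the same symbol, which makes them dependent.

\subsection{A Differential Inequality}

Let $X$ be uniform on $\Sigma^k$, and let $Y_j$ be the value of strand $j$. Entropies are in base $q$. They are computed for a fixed multiset $S$, and $\E$ then averages over $S=S_r$. Each strand is read at rate $\mu=k/(nL)$. Define
\[
u(r)=1-\E z_k(r),\qquad\rho(r)=\frac1k\,\E H(Y_{S_r}),\qquad C(r)=\rho(r)-r\rho'(r).
\]
By \eqref{eq:russo},
\begin{equation}\label{eq:derivs}
\rho'=\frac\mu k\,\E\sum_jH(Y_j\mid Y_{S_r}),\qquad
-\rho''=\frac{\mu^2}k\,\E\sum_{j,l}I(Y_j;Y_l\mid Y_{S_r}).
\end{equation}
By \eqref{eq:mecke}, $kC$ is the expected dual total correlation~\cite{han} of the reads. Since $H(Y_j)\le L$, we have $0\le\rho'\le1$. Also $C(0)=0$ and $C'=-r\rho''\ge0$. Consequently,
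\begin{equation}\label{eq:area}
\int_0^\infty\frac{C'(r)}r\dd r\le1 .
\end{equation}

\begin{lemma}\label{lem:ode}
For every code and every $r>0$,
\[
1-u(r)-C(r)\le\sqrt{r\,u(r)\,C'(r)} .
\]
\end{lemma}
\begin{proof}
Given $S$, let $A_j=D(S+j)\setminus D(S)$ be the set of symbols that strand $j$ would newly decode. Put
\[
c=\frac\mu k\,\E\sum_jH(X_{A_j}\mid Y_{S_r}).
\]
We bound $c$ from both sides.

Fix $S$ and write $D=D(S)$. Since $X_D$ is a function of $Y_S$,
\begin{align*}
H(Y_S)=|D|+H(Y_S\mid X_D)&\ge|D|+\sum_{j\in S}H(Y_j\mid Y_{S-j},X_D)\\
&=|D|+\sum_{j\in S}\big[H(Y_j\mid Y_{S-j})-H(X_D\mid Y_{S-j})\big].
\end{align*}
Taking expectations with \eqref{eq:mecke} gives $\rho\ge1-u+r\rho'-rc$. That is,
\begin{equation}\label{eq:static}
1-u-C\le rc .
\end{equation}

For the other side, again fix $S$. Let $h_{ji}=H(X_i\mid Y_S,X_{A_j\cap[i-1]})$ for $i\in A_j$, and let $h_{ji}=0$ otherwise. Then $0\le h_{ji}\le1$ and $\sum_ih_{ji}=H(X_{A_j}\mid Y_S)$. Given $Y_S$, each of $Y_j$ and $Y_l$ determines $X_{A_j\cap A_l}$. The chain rule and the fact that conditioning reduces entropy give
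\[
I(Y_j;Y_l\mid Y_S)\ge H(X_{A_j\cap A_l}\mid Y_S)\ge\sum_{i\in A_j\cap A_l}h_{ji}\ge\sum_ih_{ji}h_{li}.
\]
Put $g_i=\mu\sum_jh_{ji}$. Then $c=\frac1k\E\sum_ig_i$, and \eqref{eq:derivs} gives $-\rho''\ge\frac1k\E\sum_ig_i^2$. As $g_i=0$ for $i\in D(S)$, the Cauchy--Schwarz inequality yields
\[
c^2\le u\cdot(-\rho'')=uC'/r .
\]
Together with \eqref{eq:static}, this proves the lemma.
\end{proof}

\subsection{Integration}

We integrate Lemma~\ref{lem:ode} against the following weight, which is verified in Appendix~\ref{app:weight}.

\begin{lemma}\label{lem:weight}
For $r>0$, the function $\beta_0(r)=\dfrac{8r^2+3}{8r^4+9r^2+3}$ lies in $(0,1)$ and satisfies
\[
\frac{r\beta_0(r)^2}{4(1-\beta_0(r))}+\int_r^\infty\beta_0(v)\dd v\le\frac1r .
\]
Its integral $K=\int_0^\infty\beta_0(r)\dd r$ satisfies $K^2=\dfrac{\pi^2}4\cdot\dfrac{11+4\sqrt6}{9+4\sqrt6}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
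Let $b=K/2$, $\beta(r)=\beta_0(r/b)$, and $m=r\beta^2/(4(1-\beta))$. By the arithmetic--geometric mean inequality and Lemma~\ref{lem:ode},
\[
(1-\beta)u+mC'\ge\beta\sqrt{ruC'}\ge\beta(1-u-C).
\]
Thus $u\ge\beta-\beta C-mC'$. By Tonelli's theorem, $\int_0^\infty\beta C\dd r=\int_0^\infty C'(r)\int_r^\infty\beta(v)\dd v\dd r$. Lemma~\ref{lem:weight} gives $m(r)+\int_r^\infty\beta(v)\dd v\le b^2/r$. With \eqref{eq:area} we obtain
\[
\int_0^\infty u\dd r\ge bK-b^2\int_0^\infty\frac{C'}r\dd r\ge bK-b^2=\frac{K^2}4 .
\]
By \eqref{eq:tail}, the left side equals $\frac L{k^2}\sum_i\E[N_i]$.
\end{proof}

\section{Conclusion}\label{sec:concl}

When strands may hold many symbols, $\pi/4$ is the exact asymptotic random access expectation of symmetric linear codes, and explicit codes of positive rate approach it. Over all codes and all strand lengths,
\[
0.6824<\inf T\le\pi/4 .
\]
In particular, no code saves as much as a third of the expected reads of uncoded storage. We leave open whether the infimum equals $\pi/4$, what its exact value is for $L=1$, and how fast the optimum converges as $L$ grows.

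\appendices

\section{Proof of Theorem~\ref{thm:region}(i)}\label{app:converse}

As in~\cite{beg}, we add random unit vectors to the reads and obtain the decoded fraction from a derivative of the rank. For $L=1$ and bounded weights, \cite{beg} takes the limiting rank from~\cite{rank}. That formula covers neither multi-symbol strands nor unbounded weights, so we derive one from a first-order differential equation. The use of unit vectors to remove short linear relations follows~\cite{rank}, and the use of a differential equation is in the spirit of~\cite{mourrat}.

\emph{Step 1: Limits.} Let each $e_i$ arrive as an independent Poisson process of rate $1$ in a second time variable $\theta$. Let $W=W(r,\theta)$ be spanned by the reads up to time $r$, the unit vectors up to time $\theta$, and the all-ones vector $\mathbf 1$. Put
\[
U=\{i:e_i\notin W\},\qquad F_k(r,\theta)=\tfrac1k\,\E\dim W .
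\]
Clearly $z_k(r)\le1-|U|/k$. Let $V$ be the subspace of an independent read. By \eqref{eq:russo},
\[
\partial_\theta F_k=\tfrac1k\,\E|U|,\qquad\partial_rF_k=\tfrac1L\,\E\dim\big((V+W)/W\big).
\]
Both derivatives lie in $[0,1]$ and are non-increasing in each variable. Along a subsequence, $F_k$ therefore converges locally uniformly to a Lipschitz function $F$ on $[0,\infty)^2$, with $F(0,\theta)=1-e^{-\theta}$. All second distributional partial derivatives of $F$ are non-positive measures. Each $F_k$ is concave in each variable separately, so its partial derivatives converge to those of $F$ at all interior points where the latter exist.

For $B\subseteq[k]$, let $W_B$ be the space of vectors that are constant on $B$. For $B\neq\emptyset$ define
\[
\eta_k(|B|/k)=\tfrac1L\,\E\dim\big((V+W_B)/W_B\big)\in[0,1].
\]
By symmetry, this depends only on $|B|$. The dimension on the right is one less than the rank of $V+\langle\mathbf 1\rangle$ restricted to $B$. That rank is monotone and submodular in $B$. So $\eta_k$, interpolated linearly, is non-decreasing and concave on $[1/k,1]$. Along a further subsequence it converges, locally uniformly on $(0,1]$, to a continuous, non-decreasing, concave function $\eta$. Set $\eta_k(0)=\eta(0)=0$.

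\emph{Step 2: Concentration.} If $F(r,\cdot)$ is differentiable at $\theta>0$, then
\begin{equation}\label{eq:conc}
|U(r,\theta)|/k\to\partial_\theta F(r,\theta)\quad\text{in probability.}
\end{equation}
Indeed, \eqref{eq:poincare} gives $\operatorname{Var}(\dim W)\le(rL+\theta)k$, so $\dim W/k\to F$ in probability. For fixed $r$, the process $\dim W(r,\theta)-\int_0^\theta|U(r,v)|\dd v$ is a martingale in $\theta$. It has at most $k$ jumps, each of size one, so its increments have variance at most $k$. Hence
\[
\frac1k\int_\theta^{\theta\pm\delta}|U(r,v)|\dd v\to F(r,\theta\pm\delta)-F(r,\theta)
\]
in probability. Since $|U|$ is monotone in $\theta$, letting $\delta\to0$ proves \eqref{eq:conc}.

\emph{Step 3: The differential equation.} We show that
\begin{equation}\label{eq:hj}
\partial_rF=\eta(\partial_\theta F)\quad\text{almost everywhere.}
\end{equation}
Let $\bar e_i$ be the image of $e_i$ in $\F_q^k/W$. Let $M$ be the largest number of indices in $U$ that share the same image. Adding the unit vector of any of these indices removes all $M$ of them from $U$. So $-\partial_\theta^2F_k\ge\E[M^2]/k$, and $\int_0^\infty\E[M^2]\dd\theta\le k$ for every $r$. Along a further subsequence, $\E[M]/k\to0$ for almost every $(r,\theta)$.

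Fix $W$ and a vector $y$ that is not constant on $U$. Let $\tau$ be a uniform permutation of $U$, and put $\xi(\tau)=\sum_{i\in U}y_i\bar e_{\tau(i)}$. The permuted vector lies in $W$ exactly when $\xi(\tau)=0$. Choose $i_0\in U$ such that $y_{i_0}$ is a least frequent value of $y$ on $U$. At least $|U|/2$ indices $i\in U$ have $y_i\ne y_{i_0}$. For each of them, $\tau\circ(i_0\,i)$ is uniform and
\[
\xi(\tau\circ(i_0\,i))=\xi(\tau)+(y_{i_0}-y_i)\big(\bar e_{\tau(i)}-\bar e_{\tau(i_0)}\big).
\]
Given $\tau$ and the value $y_i$, this vanishes for at most one value of $\bar e_{\tau(i)}$. So it vanishes for at most $qM$ of these indices. Averaging over $\tau$ gives $\Pr[\xi(\tau)=0]\le2qM/|U|$.

The law of $V$ is invariant under $\tau$, and $V$ has at most $q^L$ elements. Also $W_U\subseteq W$. Given $W$ with $U\ne\emptyset$, a union bound therefore shows that $V\cap W=V\cap W_U$, except with probability at most $2q^{L+1}M/|U|$. When the two intersections agree, so do the dimensions of $(V+W)/W$ and $(V+W_U)/W_U$. By \eqref{eq:conc}, at almost every point with $\partial_\theta F>0$,
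\[
\partial_rF_k=\E\,\eta_k(|U|/k)+o(1)\to\eta(\partial_\theta F).
\]
At a point of differentiability with $\partial_\theta F=0$, the bound $k-\dim W\le|U|$ gives $F=1$. This is the maximum of $F$, so $\partial_rF=0=\eta(0)$. This proves \eqref{eq:hj}.

\emph{Step 4: Joint concavity.} As $\eta$ is non-decreasing, there is a non-decreasing $1$-Lipschitz function $f$ with $f(v+\eta(v))=\eta(v)$ for $v\in[0,1]$. By Step 1, the function $\omega=\partial_rF+\partial_\theta F$ has locally bounded variation, and $\nu=\partial_r\omega+\partial_\theta\omega$ is a non-positive measure. By \eqref{eq:hj}, $\partial_rF=f(\omega)$ almost everywhere. Lemma~\ref{lem:bv} gives
\[
\nabla\partial_rF=\alpha\nabla\omega,\qquad\nabla\partial_\theta F=(1-\alpha)\nabla\omega .
\]
The mixed derivatives agree, so $\alpha\,\partial_\theta\omega=(1-\alpha)\,\partial_r\omega$. Equivalently, $\nabla\omega=(\alpha,1-\alpha)\,\nu$. The distributional Hessian of $F$ is thus
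\[
\begin{pmatrix}\alpha^2&\alpha(1-\alpha)\\ \alpha(1-\alpha)&(1-\alpha)^2\end{pmatrix}\nu ,
\]
which is negative semidefinite. Hence $F$ is concave.

\emph{Step 5: The rank formula.} Let $\Pi_t(r,\theta)=r\eta(1-t)+(1-t)\theta+\phi(t)$. We show that
\begin{equation}\label{eq:rank}
F=\min_{t\in[0,1]}\Pi_t .
\end{equation}
The minimum exists by lower semicontinuity in $t$. Call an interior point \emph{good} if $F$ is differentiable there and \eqref{eq:hj} holds.

At a good point put $t=1-\partial_\theta F$. The tangent plane has the form $r\eta(1-t)+(1-t)\theta+b$ and lies above $F$. Restricting it to $r=0$ and using \eqref{eq:dual} gives $b\ge\phi(t)$. So $F\ge\min_t\Pi_t$ at good points, and by continuity everywhere.

Conversely, fix $t\in(0,1)$ and take good points tending to $(0,\lambda(t))$. By concavity in $\theta$, their slopes $\partial_\theta F$ tend to $e^{-\lambda(t)}=1-t$. By \eqref{eq:hj}, their tangent planes tend to $\Pi_t$, so $F\le\Pi_t$. This extends to $t=0$ by continuity, and it holds for $t=1$ because $\Pi_1=1$.

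\emph{Step 6: The profile.} Let $z(r)$ be the largest minimizer of $t\mapsto r\eta(1-t)+\phi(t)$. Fix $r>0$. If $F(r,\cdot)$ is differentiable at $\theta>0$, the minimizer in \eqref{eq:rank} equals $1-\partial_\theta F(r,\theta)$. As $\theta\to0$, every limit point of these minimizers is a minimizer for $\theta=0$, and so is at most $z(r)$. Now \eqref{eq:conc} and $z_k(r)\le1-|U|/k$ give $\Pr[z_k(r)\le z(r)+\varepsilon]\to1$.

It remains to show that $z$ is admissible. The function $G(b)=\min_t\{\eta(1-t)+b\phi(t)\}$ is concave for $b>0$ and takes values in $[0,1]$. It has $\phi(z(1/b))$ as a supergradient at $b$. It follows that $z$ is non-decreasing and that $\int_0^\infty\phi(z(1/b))\dd b\le1$, which is \eqref{eq:budget}.

If $0<z(r)<1$, then $z(r)$ is an interior minimum of a concave function plus a smooth one. The concave function is therefore differentiable there, and stationarity reads $a(r)=\eta'(1-z(r))$. This is non-decreasing in $r$, because $\eta$ is concave and $z$ is non-decreasing. Finally, $a=0$ where $z=0$ and $a=\infty$ where $z=1$. So $a$ is non-decreasing throughout. \hfill$\square$

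\section{Proof of Lemma~\ref{lem:weight}}\label{app:weight}

Put $y=8r^2$ and $P=y^2+9y+24$. Then
\[
\beta_0=\frac{8(y+3)}P,\qquad1-\beta_0=\frac{y(y+1)}P,\qquad
\frac{r\beta_0^2}{4(1-\beta_0)}=\frac{Q(y)}r,\quad\text{where }Q(y)=\frac{2(y+3)^2}{(y+1)P}.
\]
In particular, $0<\beta_0<1$. The function $\Delta(r)=(1-Q(y))/r-\int_r^\infty\beta_0(v)\dd v$ tends to $0$ as $r\to\infty$, and
\[
r^2\Delta'(r)=Q(y)-2yQ'(y)-\frac{6y+24}P
=-\frac{2\,(5y^4+51y^3+111y^2+9y+72)}{(y+1)^2P^2}<0 .
\]
Hence $\Delta>0$, which is the stated inequality. For $p,B>0$ we have the standard integral
\[
\int_0^\infty\frac{r^2+B}{r^4+pr^2+B}\dd r=\frac\pi2\cdot\frac{1+\sqrt B}{\sqrt{p+2\sqrt B}} .
\]
Taking $p=9/8$ and $B=3/8$ gives the value of $K$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{cover} D. Bar-Lev, O. Sabary, R. Gabrys, and E. Yaakobi, ``Cover your bases: How to minimize the sequencing coverage in DNA storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, 2025.
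\bibitem{first} A. Boruchovsky, O. Elishco, R. Gabrys, A. Gruica, I. Tamo, and E. Yaakobi, ``Making it to first: The random access problem in DNA storage,'' \emph{IEEE Trans. Inf. Theory}, 2026.
\bibitem{hby} C. Hofmeister, R. Bitar, and E. Yaakobi, ``Random access expectation in DNA data storage: Asymptotic analysis through fountain codes,'' arXiv:2605.10919, 2026.
\bibitem{beg} D. Bar-Lev, O. Elishco, and R. Gabrys, ``A $\pi/4$ lower bound for random access in symmetric linear ensembles under optimal decoding,'' arXiv:2610.38446, 2026.
\bibitem{wang} C. Wang and E. Yaakobi, ``Random access in DNA storage: Algorithms, constructions, and bounds,'' arXiv:2601.07053, 2026.
\bibitem{ppr} S. S. Pradhan, R. Puri, and K. Ramchandran, ``$n$-channel symmetric multiple descriptions,'' Parts I and II, \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004, and vol.~51, 2005.
\bibitem{pet} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby, and M. Sudan, ``Priority encoding transmission,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.
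\bibitem{aw} E. Ahmed and A. B. Wagner, ``Erasure multiple descriptions,'' arXiv:1002.2971, 2010.
\bibitem{bats} S. Yang and R. W. Yeung, ``Batched sparse codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{sanghavi} S. Sanghavi, ``Intermediate performance of rateless codes,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.
\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{afp} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{han} T. S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Information and Control}, vol.~36, 1978.
\bibitem{rank} A. Coja-Oghlan, A. A. Erg\"ur, P. Gao, S. Hetterich, and M. Rolvien, ``The rank of sparse random matrices,'' \emph{Random Structures \& Algorithms}, vol.~62, 2023.
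\bibitem{mourrat} J.-C. Mourrat, ``Hamilton--Jacobi equations for mean-field disordered systems,'' \emph{Annales Henri Lebesgue}, vol.~4, 2021.
\end{thebibliography}

\end{document}
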